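\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcl}{\mathcal}
\newcommand{\mfk}{\mathfrak}
\newcommand{\mrm}{\mathrm}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\flux}{\mathrm{flux}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf {\LARGE Toric resolutions of abelian quotient singularities as moduli of constellations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $G\subset GL_n(\C)$ be a finite diagonal group and let $G_d$ be its preimage under the $d$-th power map, so that $\C^n/G_d=\C^n/G$. We prove that, for large $d$, every projective toric resolution of $\C^n/G$ is a connected component of a fine moduli space of stable $G_d$-constellations, and that the universal family defines a fully faithful functor. This applies to every projective crepant resolution, in every dimension. Non-projective resolutions are fine moduli spaces as well. For crepant models obtained by successive weighted blow-ups, we show that $d=1$ suffices to realize them as normalized coherent components, which answers a question of Yamagishi.
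\end{abstract}

\section{Introduction}\label{1}

For a finite abelian subgroup $G\subset SL_3(\C)$, Craw and Ishii \cite{CI} proved that every projective crepant resolution of $\C^3/G$ is the moduli space $\mcl{M}_\theta$ of $\theta$-stable $G$-constellations for some generic $\theta$. Yamagishi \cite{Y2} removed the assumption that $G$ is abelian. Both proofs rest on the theorem of Bridgeland, King and Reid \cite{BKR}, by which $\mcl{M}_\theta$ is a crepant resolution for {\it every} generic $\theta$, so that one can travel between resolutions by crossing walls.

For $n\ge4$ this starting point is lost, since $\mcl{M}_\theta$ may be reducible, singular or discrepant. Craw, Maclagan and Thomas \cite[\S1]{CMT} raised the question whether a given projective crepant resolution is nevertheless a component of some $\mcl{M}_\theta$. Yamagishi \cite{Y1} approached it through the gnat families of Logvinenko \cite{L1}. He showed that a possibly non-projective crepant resolution is the normalization of a fine moduli space as soon as it carries a gnat family with indecomposable fibers. Two existence problems remain: to find such a family, and to find a stability condition for it.

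We solve both problems in all dimensions, at the price of adding reflections to the group. Diagonalize $G$ and put
$$G_d=\{t\in(\C^*)^n\mid t^d\in G\}.$$
This is an extension of $G$ by the reflection group $\mu_d^n$, and the $d$-th power map identifies $\C^n/G_d$ with $\C^n/G$. Thus neither the singularity nor its resolutions change. We write $\bar{\mfk{M}}_\theta$ for the normalization of the {\it coherent component} of $\mcl{M}_\theta$, the irreducible component containing the free orbits.

\begin{thm}\label{main}(=Theorem \ref{main'})
Let $G\subset GL_n(\C)$ be a finite diagonal group, and let $X\to\C^n/G$ be a proper birational toric morphism from a normal toric variety. For all sufficiently large $d$ the following hold.
\begin{enumerate}
\item[(1)] If $X$ is smooth, it is an open subscheme of the fine moduli space of indecomposable $G_d$-constellations, and the universal family defines a fully faithful functor $D^b(X)\to D^b_{G_d}(\C^n)$.
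\item[(2)] If $X$ is smooth and projective over $\C^n/G$, this open subscheme is the coherent component of $\mcl{M}_\theta(G_d)$ for some generic $\theta$. It is a connected component of $\mcl{M}_\theta(G_d)$.
\item[(3)] If $X$ is projective over $\C^n/G$ but possibly singular, then $X\cong\bar{\mfk{M}}_\theta(G_d)$ for some $\theta$.
\end{enumerate}
\end{thm}

When $G\subset SL_n(\C)$, all relative minimal models of $\C^n/G$ are toric \cite[\S3.3]{Y1}. Hence the theorem covers all of them, and in particular all crepant resolutions. No normalization is needed in (1) and (2). In the generality of the theorem the reflections cannot be omitted: for the trivial group, $\mcl{M}_\theta(G)$ is just $\C^n$, whereas $X$ may be any toric blow-up of $\C^n$.

Theorem \ref{main} does not decide the question of \cite{CMT} for the group $G$ itself, and we do not claim that $\mcl{M}_\theta(G_d)$ is connected. For $G$ itself we prove the following result, which answers a question left open in \cite[\S6]{Y1}.

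\begin{thm}\label{second}(=Theorem \ref{second'})
Let $G\subset SL_n(\C)$ be a finite diagonal group, and let $X$ be obtained from $\C^n/G$ by successive star subdivisions at junior points. Then $X\cong\bar{\mfk{M}}_\theta(G)$ for some $\theta$. If $X$ is smooth, $\theta$ can be chosen generic.
\end{thm}

Let us indicate the closest earlier work. For $n=2$, Ishii \cite{I} and Nimura \cite{N} determined exactly which models are moduli spaces of constellations, also for groups with reflections. Craw and Smith \cite{CS} realized each projective toric variety as a fine moduli space for a bound quiver built from that variety; here the quiver and its relations are those of a finite group. Derived embeddings between toric orbifolds were constructed by Kawamata \cite{Ka} by birational methods. The periodic hyperplane arrangement that we use goes back to Bondal \cite{B}, and it underlies the resolutions of the diagonal in \cite{HHL} and \cite{A}. Viewing the Koszul complex of the McKay quiver as a cubical complex is an idea taken from \cite{CQ}. The inductive use of round down functions in Theorem \ref{second} follows Jung \cite{J}, who treated certain groups in dimension three, and \cite[\S6]{Y1}.

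The proof of Theorem \ref{main} has two new ingredients. The first is a non-uniform rectangular grid whose points in each convex region of the arrangement span an acyclic cubical complex. It produces the family. The second is a stability condition made from the areas of the walls of the arrangement. It works for all torus-fixed points at once because the area vectors of a polytope sum to zero.

Section \ref{2} fixes notation for the moduli spaces. Section \ref{3} gives a criterion for a toric model to be a coherent component. The grid and the family are constructed in Section \ref{4}, and the stability condition in Section \ref{5}. Section \ref{6} proves Theorem \ref{second}.

\vspace{5mm}
\noindent\underline{Conventions \& Notations}\\
We work over $\C$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $e_J=\sum_{j\in J}e_j$ for $J\subset\{1,\dots,n\}$. Connectedness in a quiver always ignores orientations. A cell complex is {\it acyclic} if it has the homology of a point; in particular it is nonempty. For toric geometry we follow \cite{CLS}.

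\section{Moduli spaces of constellations for diagonal groups}\label{2}

Let $\Gamma\subset(\C^*)^n$ be a finite group acting on $\C[z]=\C[z_1,\dots,z_n]$, and let $M_\Gamma\subset\Z^n$ be the lattice of exponents of invariant Laurent monomials. The McKay quiver has vertex set $Q_0=\Z^n/M_\Gamma$. Its set $Q_1$ of arrows consists of the edges $p\to p+e_j$ of $\Z^n$, taken modulo $M_\Gamma$. A {\it $\Gamma$-constellation} is an equivariant $\C[z]$-module isomorphic to the regular representation of $\Gamma$. Equivalently, it assigns a line to each vertex and a linear map to each arrow so that all squares commute. Its submodules correspond to the subsets $I\subset Q_0$ that no nonzero arrow leaves.

Let $\theta:Q_0\to\Q$ have total sum zero. A constellation is {\it $\theta$-stable} if $\theta(I):=\sum_{p\in I}\theta(p)>0$ for each nonzero proper submodule $I$. Semistability is defined with $\ge$, and $\theta$ is {\it generic} if the two notions agree. This holds outside finitely many hyperplanes. We denote by $\mcl{M}_\theta=\mcl{M}_\theta(\Gamma)$ the GIT moduli space of semistable constellations \cite{Ki}.

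A constellation is indecomposable exactly when its nonzero arrows connect $Q_0$. Given a spanning tree, the constellations that are nonzero along it are parametrized by the affine scheme obtained by setting the arrows of the tree equal to $1$. These schemes glue to a scheme $\mcl{M}^{\mrm{ind}}$ of finite type, in general not separated. It represents families of indecomposable constellations up to twisting by line bundles on the base. Its tangent space at $F$ is $\mrm{Ext}^1_\Gamma(F,F)$, and it contains $\mcl{M}_\theta$ as an open subscheme for generic $\theta$. The action of $\C[z]^\Gamma$ on the invariant part of the universal family gives a morphism $\mcl{M}^{\mrm{ind}}\to\C^n/\Gamma$.

A {\it flow} is a function $f:Q_1\to\Q$. We put
$$\partial f(p)=\sum_{\mrm{head}(\alpha)=p}f(\alpha)-\sum_{\mrm{tail}(\alpha)=p}f(\alpha),\qquad
\pi(f)=\sum_{p\in Q_0}\sum_{j=1}^n f(p\to p+e_j)\,e_j.$$
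We will repeatedly use the following elementary fact.

\begin{enumerate}
\item[$(*)$] Let $Q'\subset Q_1$. A function $Q_0\to\Q$ equals $\partial\gamma$ for a flow $\gamma$ supported on $Q'$ if and only if it has sum zero on each connected component of $(Q_0,Q')$.
\end{enumerate}

The coherent component is described by the next result, which allows reflections in $\Gamma$ and non-generic $\theta$.

\begin{thm}\label{cmt}(\cite[Theorem 1.1 and \S6]{CMT})
$\bar{\mfk{M}}_\theta$ is the toric variety with character lattice $M_\Gamma$ whose fan is the inner normal fan of the rational polyhedron
$$P_\theta=\{\pi(f)\mid f\ge0,\ \partial f=\theta\}.$$
It is projective and birational over $\C^n/\Gamma$, so this fan has support $\R^n_{\ge0}$.
\end{thm}

\section{Toric models and height functions}\label{3}

Fix a finite diagonal group $G$ and let $N_G\supset\Z^n$ be the lattice dual to $M_G$. A {\it toric model} of $\C^n/G$ is the variety $X=X(\Sigma)$ of a fan $\Sigma$ in $(N_G)_\R$ with support $\R^n_{\ge0}$. Its maximal cones have dimension $n$. We write $\Sigma(1)$ and $\sigma(1)$ for the sets of primitive ray generators of $\Sigma$ and of a cone $\sigma$. The chart of $\sigma$ is $U_\sigma$, and the divisor of $v\in\Sigma(1)$ is $E_v$.

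From now on $\Gamma=G_d$ for some $d\ge1$. Then $M_\Gamma=dM_G$, and the character of the torus of $X$ given by $m\in M_G$ is the monomial $z^{dm}$.

\begin{dfn}
A {\bf height function} of slope $v\in N_G$ is a function $h_v:\Z^n\to\Z$, non-decreasing in each variable, such that
$$h_v(p+dm)=h_v(p)+\pr{m}{v}\qquad(p\in\Z^n,\ m\in M_G).$$
\end{dfn}

The increment $\nabla h_v(\alpha)\ge0$ of $h_v$ along an arrow $\alpha\in Q_1$ is well defined. For a flow $f$ we set
$$\flux_v(f)=\sum_{\alpha\in Q_1}f(\alpha)\nabla h_v(\alpha).$$

Suppose that a height function $h_v$ is given for each $v\in\Sigma(1)$. An arrow $\alpha$ is called {\it $\sigma$-flat} if $\nabla h_v(\alpha)=0$ for all $v\in\sigma(1)$. When $X$ is smooth, we put
\begin{equation}\label{family}
\mcl{F}=\bigoplus_{p\in Q_0}\mcl{O}_X(D_p)\,z^p\subset\C(z),\qquad D_p=\sum_{v\in\Sigma(1)}h_v(p)E_v.
\end{equation}
Each summand depends only on $p$ modulo $dM_G$, and $\mcl{F}$ is preserved by the $z_j$ because heights are non-decreasing. Invariant polynomials act as the functions pulled back from $\C^n/G$. Hence $\mcl{F}$ is a gnat family of $G_d$-constellations; this is Logvinenko's construction \cite{L1} in different notation. The $\sigma$-flat arrows are nonzero at every point of $U_\sigma$.

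\begin{lem}\label{criterion}
Assume that there are $\theta$ and, for each maximal cone $\sigma\in\Sigma$, a flow $f_\sigma\ge0$ such that $\partial f_\sigma=\theta$ and
\begin{equation}\label{fluxcond}
\flux_v(f_\sigma)=0\iff v\in\sigma(1)\qquad(v\in\Sigma(1)).
\end{equation}
\begin{enumerate}
\item[(1)] We have $X\cong\bar{\mfk{M}}_\theta$ over $\C^n/G$.
\item[(2)] Suppose also that $X$ is smooth and that the support of each $f_\sigma$ connects $Q_0$. Then there is a generic $\theta'$ such that $X\cong\bar{\mfk{M}}_{\theta'}$ and every fiber of $\mcl{F}$ is $\theta'$-stable.
\end{enumerate}
\end{lem}

{\em Proof.} (1) The function $c_v(p)=h_v(p)-\pr{p}{v}/d$ descends to $Q_0$. If $f\ge0$ and $\partial f=\theta$, then
$$0\le\flux_v(f)=\frac1d\pr{\pi(f)}{v}+\sum_{p\in Q_0}c_v(p)\theta(p).$$
Each $v\in\Sigma(1)$ lies in some maximal cone, so the value $0$ is attained. Therefore $\pi(f_\sigma)$ minimizes $\pr{-}{v}$ on $P_\theta$ if and only if $v\in\sigma(1)$. It follows that the points $\pi(f_\sigma)$ are distinct and that the normal cone of $P_\theta$ at $\pi(f_\sigma)$ contains $\sigma$. The cones $\sigma$ cover $\R^n_{\ge0}$, so these inclusions are equalities. Now apply Theorem \ref{cmt}.

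(2) Take a generic $\theta'$ very close to $\theta$. By $(*)$ we may perturb each $f_\sigma$, without changing its support, so that $\partial f_\sigma=\theta'$. Then (1) applies to $\theta'$. Let $x\in U_\sigma$ and let $I$ be a nonzero proper submodule of $\mcl{F}_x$. The arrows in the support of $f_\sigma$ are $\sigma$-flat by (\ref{fluxcond}), so none of them leaves $I$. By connectedness at least one enters $I$. Thus $\theta'(I)$, which is the net flow of $f_\sigma$ into $I$, is positive.
\qed

\section{Families of constellations over toric resolutions}\label{4}

The obvious height functions are $\lfloor\pr{p}{v}/d\rfloor$. They record the position of the uniform grid $\frac1d\Z^n$ relative to the hyperplanes $\pr{x}{v}\in\Z$. However, grid points near a sharp corner of a chamber can be cut off from the other points of that chamber, and this makes fibers of $\mcl{F}$ decompose. A finer uniform grid merely rescales the corner. We therefore use a non-uniform grid.

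\subsection{Grids adapted to a hyperplane arrangement}\label{4.1}

Let $\mcl{H}$ be a locally finite set of affine hyperplanes in $\R^n$, invariant under translation by $\Z^n$. A {\it region} of $\mcl{H}$ is a nonempty intersection of finitely many open half-spaces bounded by members of $\mcl{H}$; we allow $\R^n$ itself. Given a map $s:\Z^n\to\R^n$ and a subset $R\subset\R^n$, let $K(R)$ be the complex formed by the unit cubes $[p,p+e_J]$ all of whose vertices lie in $s^{-1}(R)$.

\begin{lem}\label{grid}
For all sufficiently large $d$ there are non-decreasing functions $s_1,\dots,s_n:\Z\to\R$, with $s_j(k+d)=s_j(k)+1$, for which the map $s(p)=(s_1(p_1),\dots,s_n(p_n))$ has the following properties:
\begin{enumerate}
\item[(1)] no point $s(p)$ lies on a member of $\mcl{H}$;
\item[(2)] $K(R)$ is acyclic for every region $R$ of $\mcl{H}$.
\end{enumerate}
\end{lem}

{\em Proof.} We use induction on $n$, the case $n=0$ being trivial. Write points as $(y,t)\in\R^{n-1}\times\R$, and call a hyperplane {\it horizontal} if $t$ is constant on it. For each $t$, the non-horizontal members of $\mcl{H}$ cut out a locally finite $\Z^{n-1}$-invariant arrangement $\mcl{H}_t$ in $\R^{n-1}$, and $\mcl{H}_{t+1}=\mcl{H}_t$.

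The complement of a locally finite periodic arrangement has finitely many connected components up to translation. This gives two constants. First, there is $\eta>0$ such that every region of $\mcl{H}$ projects onto an interval of length greater than $\eta$ in the $t$-axis. Second, for each $t\in\R/\Z$ there is $\delta(t)>0$ such that
\begin{equation}\label{vertical}
\begin{gathered}
\text{every component of the complement of }\mcl{H}_t\text{ contains a point }y\text{ for which}\\
\{y\}\times[t-\delta(t),t+\delta(t)]\text{ meets no non-horizontal member of }\mcl{H}.
\end{gathered}
\end{equation}
We may assume $\delta(t)<\min(\eta/2,1/4)$.

Choose a minimal finite cover of $\R/\Z$ by open arcs with centers $t$ and radii $\delta(t)$. Between each two consecutive centers, pick a point that lies in both arcs and is not the level of a horizontal member of $\mcl{H}$. Lifting these points gives a $\Z$-invariant discrete set $T\subset\R$. Any two consecutive elements $t'<t''$ of $T$ satisfy $t''-t'<\eta$ and
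\begin{equation}\label{tag}
t^*\in[t',t'']\subset[t^*-\delta(t^*),t^*+\delta(t^*)]\quad\text{for some }t^*.
\end{equation}
The union $\mcl{H}'=\bigcup_{t\in T}\mcl{H}_t$ is again locally finite and $\Z^{n-1}$-invariant. For large $d$, the induction hypothesis applied to $\mcl{H}'$ gives $s_1,\dots,s_{n-1}$; write $K'$ for the associated complexes. Let $s_n:\Z\to T$ be a non-decreasing surjection with $s_n(k+d)=s_n(k)+1$. It exists for $d\ge|T/\Z|$, since values may be repeated. Property (1) is then clear.

Let $R$ be a region and put $R_k=\{y\mid(y,s_n(k))\in R\}$. Each $R_k$ is empty or a region of $\mcl{H}'$. The set $I=\{k\mid R_k\ne\emptyset\}$ is nonempty by the choice of $\eta$, and it is an interval in $\Z$ because $R$ is convex.

We claim that $R_k\cap R_{k+1}\ne\emptyset$ whenever $k,k+1\in I$. We may assume that $t'=s_n(k)$ and $t''=s_n(k+1)$ are distinct, and we take $t^*$ as in (\ref{tag}). By convexity the slice of $R$ at $t^*$ is nonempty. Hence it contains a whole component of the complement of $\mcl{H}_{t^*}$, and thus a point $y$ as in (\ref{vertical}). Both $(y,t')$ and $(y,t'')$ satisfy the non-horizontal inequalities defining $R$. They satisfy the horizontal ones too, because $k,k+1\in I$. This proves the claim.

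Now
$$K(R)=\bigcup_{k\in I}K'(R_k)\times\{k\}\ \cup\bigcup_{k,k+1\in I}K'(R_k\cap R_{k+1})\times[k,k+1],$$
and every complex $K'$ occurring here is acyclic. Let $K_0$ be the first union. Its homology lies in degree $0$ and has one generator for each $k\in I$. The homology of the pair $(K(R),K_0)$ lies in degree $1$ and has one generator for each pair $k,k+1\in I$. The connecting map is the boundary map of the path graph on $I$. Hence $K(R)$ is acyclic.
\qed

\subsection{Construction of the family}\label{4.2}

Let $X=X(\Sigma)$ be a toric model. Let $\mcl{A}$ be the arrangement of the hyperplanes
$$\{x\in\R^n\mid\pr{x}{v}=k\}\qquad(v\in\Sigma(1),\ k\in\Z).$$
Apply Lemma \ref{grid} to the set of all $\Z^n$-translates of members of $\mcl{A}$. We fix the resulting $d$ and $s$ until the end of Section \ref{5}, and define
\begin{equation}\label{heights}
h_v(p)=\lfloor\pr{s(p)}{v}\rfloor\qquad(v\in\Sigma(1)).
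\end{equation}
These are height functions, because $v\in\R^n_{\ge0}$ and $s(p+dm)=s(p)+m$.

\begin{prop}\label{ff}
Suppose that $X$ is smooth, and let $\mcl{F}$ be the family (\ref{family}) defined by (\ref{heights}). Then
$$\Phi=R\Gamma(X,\mcl{F}\otimes-):D^b(X)\to D^b_{G_d}(\C^n)$$
is fully faithful.
\end{prop}

{\em Proof.} The target is the bounded derived category of finitely generated modules over $\Lambda=\C[z]\rtimes G_d$, an algebra of finite global dimension. The functor $\Phi$ lands there because $X$ is proper over $\C^n/G$. Its left adjoint is $\mcl{F}^\vee\otimes^L_\Lambda-$, and the counit is induced by the evaluation map
$$\mcl{F}^\vee\boxtimes^L_\Lambda\mcl{F}\to\mcl{O}_\Delta$$
on $X\times X$. It suffices to show that this map is a quasi-isomorphism.

Put $V^*=\bigoplus_j\C z_j$. By the Koszul resolution of the bimodule $\Lambda$, the source is represented by the complex $\mcl{K}$ with terms
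$$\mcl{K}_k=\Bigl(\mcl{F}^\vee\boxtimes\bigl({\textstyle\bigwedge^k}V^*\otimes\mcl{F}\bigr)\Bigr)^{G_d}.$$
Writing $z_J=\bigwedge_{j\in J}z_j$, the differential sends $\varphi\otimes z_J\otimes u$ to
$$\sum_{j\in J}\pm\bigl(\varphi\otimes z_{J\setminus j}\otimes z_ju-\varphi z_j\otimes z_{J\setminus j}\otimes u\bigr),$$
with the usual alternating signs.

Fix maximal cones $\sigma,\sigma'$ and put $\tau=\sigma\cap\sigma'$. By (\ref{family}), the space $\mcl{F}(U_{\sigma'})$ has as a basis the monomials $z^p$ with $h_v(p)\ge0$ for all $v\in\sigma'(1)$. Similarly, $\mcl{F}^\vee(U_\sigma)$ has as a basis the monomials $z^{-q}$ with $h_v(q)\le0$ for all $v\in\sigma(1)$. The complex $\mcl{K}(U_\sigma\times U_{\sigma'})$ is graded by $M_G$, and its part of degree $m$ has as a basis the elements
$$z^{-q}\otimes z_J\otimes z^p,\qquad p+e_J-q=dm,$$
with $p$ and $q$ as above. Identify such an element with the cube $[p,p+e_J]$. The differential becomes the cubical boundary, and the conditions on $p$ and $q$ become
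$$h_v(p)\ge0\quad(v\in\sigma'(1)),\qquad h_v(p+e_J)\le\pr{m}{v}\quad(v\in\sigma(1)).$$
By monotonicity and Lemma \ref{grid}(1), they say that $s$ maps all vertices of the cube into
$$R_m=\bigl\{x\ \big|\ \pr{x}{v}>0\text{ for }v\in\sigma'(1),\ \ \pr{x}{v}<\pr{m}{v}+1\text{ for }v\in\sigma(1)\bigr\}.$$
So the part of degree $m$ is the chain complex of $K(R_m)$. It is zero if $R_m$ is empty, and otherwise it has the homology of a point by Lemma \ref{grid}(2).

Choose $w\in\R^n$ with $\pr{w}{v}=1$ for all $v\in\sigma(1)$. Then $R_m\ne\emptyset$ if and only if
$$m+w\in\mrm{int}(\sigma^\vee)+\mrm{int}(\sigma'^\vee)=\mrm{int}(\tau^\vee).$$
This means $\pr{m}{v}>-1$ for all $v\in\tau(1)$, that is, $m\in\tau^\vee$. For such $m$, evaluation sends every vertex of $K(R_m)$ to $z^{dm}$. These monomials form a basis of $\mcl{O}_\Delta(U_\sigma\times U_{\sigma'})=\mcl{O}_X(U_\tau)$, so $\mcl{K}$ resolves $\mcl{O}_\Delta$.
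\qed

\begin{cor}\label{open}
If $X$ is smooth, all fibers of $\mcl{F}$ are indecomposable, and the classifying morphism $\iota:X\to\mcl{M}^{\mrm{ind}}$ is an open immersion.
\end{cor}

{\em Proof.} We have $\mcl{F}_x=\Phi(\mcl{O}_x)$. By Proposition \ref{ff} the fibers have only scalar endomorphisms and are pairwise non-isomorphic. So $\iota$ is defined and is injective on closed points. Its differential is the map
$$\mrm{Ext}^1_X(\mcl{O}_x,\mcl{O}_x)\to\mrm{Ext}^1_{G_d}(\mcl{F}_x,\mcl{F}_x)$$
induced by $\Phi$, which is bijective. Thus the complete local ring of $\mcl{M}^{\mrm{ind}}$ at $\iota(x)$ has embedding dimension $n$ and surjects onto the $n$-dimensional regular local ring $\widehat{\mcl{O}}_{X,x}$. Such a surjection is an isomorphism. Hence $\iota$ is \'etale and injective, and therefore an open immersion.
\qed

\section{Proof of the main result}\label{5}

We keep the notation of Subsection \ref{4.2}; recall that $d$ may be any sufficiently large integer.

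\begin{thm}\label{main'}
Let $X$ be a toric model of $\C^n/G$.
\begin{enumerate}
\item[(1)] If $X$ is smooth, then $\iota:X\to\mcl{M}^{\mrm{ind}}$ is an open immersion and $\Phi$ is fully faithful.
\item[(2)] If $X$ is smooth and projective over $\C^n/G$, then for some generic $\theta$ the image of $\iota$ is a connected component of $\mcl{M}_\theta(G_d)$, namely the coherent component.
\item[(3)] If $X$ is projective over $\C^n/G$, then $X\cong\bar{\mfk{M}}_\theta(G_d)$ for some $\theta$.
\end{enumerate}
\end{thm}

We first relate the McKay quiver to the geometry of $\mcl{A}$. A {\it chamber} is a connected component of the complement of $\mcl{A}$, and a {\it wall} is a facet of a chamber. Chambers are bounded, so $M_G$ acts freely on the chambers and on the walls, with finitely many orbits.

Call an arrow {\it inner} if all the $h_v$ are constant along it. Each chamber $C$ is a region, so $K(C)$ is nonempty and connected. Therefore
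\begin{equation}\label{components}
\begin{gathered}
\text{the connected components of the quiver of inner arrows}\\
\text{correspond bijectively to the chambers modulo }M_G.
\end{gathered}
\end{equation}

No two elements of $\Sigma(1)$ are parallel. Hence a wall $W$ is perpendicular to a unique $v_W\in\Sigma(1)$. It separates two chambers $C^-$ and $C^+$, where $\pr{-}{v_W}$ is larger on $C^+$. The union of $C^-$, $C^+$ and the relative interior of $W$ is a region, so its complex is connected. It thus contains an edge joining $K(C^-)$ to $K(C^+)$, and by monotonicity this edge points towards $K(C^+)$. We choose such an arrow $\alpha_W\in Q_1$ for each wall $W$ modulo $M_G$. These arrows are distinct, and
\begin{equation}\label{cross}
\nabla h_{v_W}(\alpha_W)=1,\qquad\nabla h_v(\alpha_W)=0\quad(v\ne v_W).
\end{equation}
Using the Euclidean metric, put
$$\mu_W=\mrm{vol}_{n-1}(W)/\|v_W\|>0.$$
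This number is rational. Indeed, projection along the $j$-th axis maps $W$ to a rational polytope and multiplies its volume by $\pr{e_j}{v_W}/\|v_W\|$.

\begin{lem}\label{circulation}
For each $m\in\Q^n$ there is a flow $\gamma_m$ such that $\partial\gamma_m=0$, $\gamma_m(\alpha_W)=\mu_W\pr{m}{v_W}$ for all walls $W$, and $\gamma_m$ vanishes on all other non-inner arrows.
\end{lem}

{\em Proof.} Let $\gamma$ take the prescribed values on the non-inner arrows and vanish on the inner ones. For a facet $W$ of a chamber $C$, the inward unit normal $\nu_W$ equals $v_W/\|v_W\|$ if $C=C^+$, and $-v_W/\|v_W\|$ if $C=C^-$. So the sum of $\partial\gamma$ over the component corresponding to $C$ is
$$\sum_{W\text{ facet of }C}\mrm{vol}_{n-1}(W)\,\pr{m}{\nu_W}.$$
This vanishes by the divergence theorem for the constant vector field $m$. By (\ref{components}) and $(*)$, we can cancel $\partial\gamma$ by adding a flow supported on inner arrows.
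\qed

\vspace{3mm}

{\it Proof of Theorem \ref{main'}}\\
Part (1) is Proposition \ref{ff} together with Corollary \ref{open}.

Assume that $X$ is projective over $\C^n/G$, and choose a relatively ample Cartier divisor $\sum_va_vE_v$. By strict convexity, for each maximal cone $\sigma$ there is $m_\sigma\in M_G$ such that
\begin{equation}\label{ample}
\pr{m_\sigma}{v}+a_v\ge0\quad(v\in\Sigma(1)),\quad\text{with equality exactly for }v\in\sigma(1).
\end{equation}
Let $g$ be the flow with value $\mu_Wa_{v_W}$ on each $\alpha_W$ and value $0$ elsewhere. Let $g_0$ have value $1$ on the inner arrows and $0$ elsewhere. For an integer $\kappa$ set
$$f_\sigma=\gamma_{m_\sigma}+g+\kappa g_0,\qquad\theta=\partial g+\kappa\,\partial g_0.$$
Then $\partial f_\sigma=\theta$ for every $\sigma$. Choose $\kappa$ so large that every $f_\sigma$ is positive on all inner arrows. We also have
$$f_\sigma(\alpha_W)=\mu_W\bigl(\pr{m_\sigma}{v_W}+a_{v_W}\bigr)\ge0,$$
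and $f_\sigma$ is zero on the remaining arrows. By (\ref{cross}),
$$\flux_v(f_\sigma)=\Bigl(\sum_{W:\,v_W=v}\mu_W\Bigr)\bigl(\pr{m_\sigma}{v}+a_v\bigr),$$
where the sum runs over walls modulo $M_G$ and is positive. So (\ref{ample}) implies (\ref{fluxcond}), and Lemma \ref{criterion}(1) proves part (3).

Suppose in addition that $X$ is smooth. We check that the support of $f_\sigma$ connects $Q_0$. Since $\sigma(1)$ is a basis of $N_G$, every chamber has an $M_G$-translate inside the open parallelepiped
$$\{x\mid0<\pr{x}{v}<1\text{ for all }v\in\sigma(1)\}.$$
A general line segment between two chambers of this convex set crosses one wall at a time, and only walls with $v_W\notin\sigma(1)$. The flow $f_\sigma$ is positive on the corresponding arrows $\alpha_W$ and on all inner arrows. Connectedness now follows from (\ref{components}).

By Lemma \ref{criterion}(2) there is a generic $\theta'$ such that $\iota$ maps $X$ into $\mcl{M}_{\theta'}$. This open immersion is a morphism over $\C^n/G$ from a proper scheme to a separated one, so its image is also closed. Hence the image is a connected component. It is irreducible and contains the constellations with all arrows nonzero, so it is the coherent component. This proves part (2).
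\qed

\begin{rem}
The integer $d$ and the heights depend only on the set $\Sigma(1)$. All crepant resolutions of $\C^n/G$ have the same rays. Thus one group $G_d$ and one collection of divisors $D_p$ serve for all of them, and the projective ones are obtained from one another by varying $\theta$.
\end{rem}

\section{Iterated blow-ups as moduli spaces of $G$-constellations}\label{6}

In this section $G\subset SL_n(\C)$ and $d=1$. A {\it junior point} is an element of $N_G\cap\R^n_{\ge0}$ whose coordinates sum to $1$. Starting from the fan of $\C^n/G$, we repeatedly take the star subdivision at a junior point that is not yet a ray generator. All the resulting fans are simplicial. If every junior point is used, we obtain a relative minimal model.

\begin{thm}\label{second'}
Let $\Sigma$ be a fan obtained in this way. Then $X(\Sigma)\cong\bar{\mfk{M}}_\theta(G)$ for some $\theta$, which can be chosen generic if $X(\Sigma)$ is smooth.
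\end{thm}

We define height functions inductively, starting with $h_{e_j}(p)=p_j$. Let $\Sigma'$ be the star subdivision of $\Sigma$ at $v$, and let $\tau\in\Sigma$ be the smallest cone containing $v$. Write
$$rv=\sum_{u\in\tau(1)}b_uu$$
with positive integers $r$ and $b_u$. Comparing coordinate sums gives $\sum_ub_u=r$. For an integer vector $y$ indexed by a set containing $\tau(1)$, put $\beta(y)=\sum_{u\in\tau(1)}b_uy_u$, and let $i(y)\in\{0,\dots,r-1\}$ be its residue modulo $r$. The new height function is the round down
$$h_v(p)=\Bigl\lfloor\frac1r\sum_{u\in\tau(1)}b_uh_u(p)\Bigr\rfloor.$$

For a maximal cone $\sigma$, let $h_\sigma=(h_u)_{u\in\sigma(1)}:\Z^n\to\Z^{\sigma(1)}$, and define $h_\Sigma$ likewise. We denote the standard basis vectors of $\Z^{\sigma(1)}$ by $1_u$. The pairing embeds $M_G$ in $\Z^{\sigma(1)}$ with finite quotient $B_\sigma$, and $h_\sigma$ induces a map $\bar h_\sigma:Q_0\to B_\sigma$. Write $t^y=\prod_ut_u^{y_u}$ for the monomials of the group algebra $\Q[\Z^{\Sigma(1)}/M_G]$. Let $A(\Sigma)$ be the quotient of this algebra by the ideal generated by the products
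$$\Pi_S=\prod_{u\in S}(1-t_u),\qquad S\subset\Sigma(1)\text{ not contained in a cone of }\Sigma.$$
Setting $t_u=1$ for $u\notin\sigma(1)$ gives a homomorphism $A(\Sigma)\to\Q[B_\sigma]$.

\begin{lem}\label{lift}
Let $\sigma\in\Sigma$ be a maximal cone.
\begin{enumerate}
\item[(1)] For all $y\in\Z^{\sigma(1)}$ and $u\in\sigma(1)$, some edge $p\to p'$ of $\Z^n$ satisfies $h_\sigma(p)=y$ and $h_\sigma(p')=y+1_u$.
\item[(2)] Each fiber of $h_\sigma$ is connected by $\sigma$-flat edges.
\item[(3)] The monomials $t^{h_\Sigma(p)}$, $p\in Q_0$, span $A(\Sigma)$.
\end{enumerate}
\end{lem}

{\em Proof.} For the initial fan $h_\sigma$ is the identity, and the claims are clear. Assume them for $\Sigma$ and consider $\Sigma'$.

A new maximal cone $\sigma'$ arises from a maximal cone $\sigma\supset\tau$ by replacing some $u\in\tau(1)$ with $v$. We have $h_{\sigma'}=\rho\circ h_\sigma$, where $\rho$ replaces the coordinate $y_u$ by $\lfloor\beta(y)/r\rfloor$. Since $0<b_u\le r$, the fibers of $\rho$ are nonempty segments in the direction $1_u$. Thus (1) and (2) for $\sigma$ imply (2) for $\sigma'$. If $y$ is the last point of such a segment, then $\rho(y+1_u)=\rho(y)+1_v$. If $y$ is the first point, then $i(y)<b_u$. For $w\in\sigma(1)\setminus\{u\}$ we have $b_u+b_w\le r$, where $b_w=0$ if $w\notin\tau(1)$, and hence $\rho(y+1_w)=\rho(y)+1_w$. This proves (1) for $\sigma'$.

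For (3), consider the linear map
$$\lambda:\Q[\Z^{\Sigma(1)}/M_G]\to A(\Sigma'),\qquad t^y\mapsto t^yt_v^{\lfloor\beta(y)/r\rfloor}.$$
It sends $t^{h_\Sigma(p)}$ to $t^{h_{\Sigma'}(p)}$. So it suffices to show that $\lambda$ is surjective and factors through $A(\Sigma)$.

Give $t^yt_v^k$ the weight $\beta(y)-rk$. The image of $\lambda$ is spanned by the monomials of weight in $[0,r)$. In $A(\Sigma')$ we have $\Pi_{\tau(1)}=0$. This relation has one term of weight $0$ and one of weight $r$, and the other weights lie strictly between. It therefore reduces every monomial to monomials of weight in $[0,r)$, and $\lambda$ is surjective.

Next let $S\subset\Sigma(1)$ lie in no cone of $\Sigma$, and put $S'=S\setminus\tau(1)$. Neither $S$ nor $S'\cup\{v\}$ lies in a cone of $\Sigma'$. The map $\lambda$ commutes with multiplication by $t_w$ for $w\in S'$, and it changes monomials only by powers of $t_v$. Hence $\lambda(t^y\Pi_S)$ differs from $t^y\Pi_S$ by a multiple of $(1-t_v)\Pi_{S'}$. It is therefore zero in $A(\Sigma')$.
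\qed

\begin{lem}\label{flows}
There are $\theta$ and, for each maximal cone $\sigma\in\Sigma$, a flow $f_\sigma\ge0$ with $\partial f_\sigma=\theta$ whose support is the set of all $\sigma$-flat arrows.
\end{lem}

{\em Proof.} For the initial fan take $\theta=0$ and $f_\sigma=0$. Assume the claim for $\Sigma$ and consider $\Sigma'$. Put $\ell=|\tau(1)|\ge2$ and $[b]=1+T+\dots+T^{b-1}$, and define
$$\psi=(T^{\ell-1}-1)\prod_{w\in\tau(1)}[b_w],\qquad g_u=[\ell-1]\prod_{w\in\tau(1)\setminus\{u\}}[b_w]\quad(u\in\tau(1)).$$
Then $\psi=(T^{b_u}-1)g_u$ for every $u$. Since $\sum_wb_w=r$, the degrees of $\psi$ and $g_u$ are $r-1$ and $r-1-b_u$. Write $\psi_i$ and $g_{u,i}$ for their coefficients of $T^i$, where $0\le i<r$. We obtain
\begin{equation}\label{spline}
g_{u,i}>0\iff i+b_u<r,\qquad\psi_{i(y)}=g_{u,i(y-1_u)}-g_{u,i(y)}.
\end{equation}

Let $c$ be a positive common multiple of $r$ and all the orders $|B_\sigma|$. By Lemma \ref{lift}(3) there is a function $\theta_1:Q_0\to\Q$ such that
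$$\sum_{p\in Q_0}\theta_1(p)\,t^{h_\Sigma(p)}=\sum_{y\in\{0,\dots,c-1\}^{\Sigma(1)}}\psi_{i(y)}\,t^y\quad\text{in }A(\Sigma).$$
Map this identity to $\Q[B_\sigma]$. If $\sigma\supset\tau$, then $i(y)$ depends only on the image of $y$ in $B_\sigma$, and every element of $B_\sigma$ occurs the same number $c_\sigma>0$ of times. If some $u\in\tau(1)$ is not in $\sigma(1)$, the sum over $y_u$ telescopes to zero by (\ref{spline}). Thus, for $y\in B_\sigma$,
\begin{equation}\label{push}
\theta_1\bigl(\bar h_\sigma^{-1}(y)\bigr)=
\begin{cases}
c_\sigma\psi_{i(y)}&\text{if }\sigma\supset\tau,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $\sigma'$ be a maximal cone of $\Sigma'$, contained in the maximal cone $\sigma$ of $\Sigma$. If $\sigma'=\sigma$, put $f'=0$. Otherwise $\sigma'$ is obtained by replacing some $u\in\tau(1)$ with $v$, and we define $f'$ as follows. For each $y\in B_\sigma$, consider the arrows with tail in $\bar h_\sigma^{-1}(y)$ along which $h_\sigma$ increases by exactly $1_u$. There is at least one, by Lemma \ref{lift}(1). Distribute the amount $c_\sigma g_{u,i(y)}$ equally among them.

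Every increment of $h_u$ is $0$ or $1$, since $(1,\dots,1)\in M_G$ pairs to $1$ with $u$. So, by (\ref{spline}), the support of $f'$ consists of the $\sigma'$-flat arrows that are not $\sigma$-flat. Moreover, every $\sigma$-flat arrow is $\sigma'$-flat.

In both cases, (\ref{spline}) and (\ref{push}) show that $\theta_1-\partial f'$ has sum zero on each fiber of $\bar h_\sigma$. By Lemma \ref{lift}(2) and $(*)$, it equals $\partial\gamma$ for a flow $\gamma$ supported on $\sigma$-flat arrows. For one sufficiently large integer $\kappa$, the flows
$$f'+\gamma+\kappa f_\sigma$$
are non-negative and have the required supports for all $\sigma'$. They all have boundary $\theta_1+\kappa\theta$.
\qed

\vspace{3mm}

{\it Proof of Theorem \ref{second'}}\\
We verify (\ref{fluxcond}) for the flows of Lemma \ref{flows}. Clearly $\flux_v(f_\sigma)=0$ for $v\in\sigma(1)$. Conversely, let $v\in\Sigma(1)$ satisfy $\flux_v(f_\sigma)=0$. By Lemma \ref{lift}(2), $h_v$ is then a function of $h_\sigma$, and by Lemma \ref{lift}(1) this function is non-decreasing. For $m\in M_G\cap\sigma^\vee$ we have $h_\sigma(m)\ge h_\sigma(0)$ in each coordinate, and hence
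$$\pr{m}{v}=h_v(m)-h_v(0)\ge0.$$
So $v$ lies in $\sigma$, which means $v\in\sigma(1)$. Lemma \ref{criterion}(1) gives $X(\Sigma)\cong\bar{\mfk{M}}_\theta(G)$.

If $X(\Sigma)$ is smooth, each $B_\sigma$ is trivial. Then the $\sigma$-flat arrows connect $Q_0$ by Lemma \ref{lift}(2), and Lemma \ref{criterion}(2) applies.
\qed

\begin{ex}
Let $G$ be cyclic of type $\frac1r(b_1,\dots,b_n)$, where the $b_j$ are positive, have greatest common divisor $1$, and sum to $r$. Identify $Q_0$ with $\{0,\dots,r-1\}$. The proof shows that the weighted blow-up with weights $b_1,\dots,b_n$ is $\bar{\mfk{M}}_\theta(G)$ for
$$\sum_{i=0}^{r-1}\theta(i)T^i=(T^{n-1}-1)\prod_{j=1}^n\frac{T^{b_j}-1}{T-1}.$$
\end{ex}

\end{document}
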